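\documentclass[10pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title[Approximate isometries between full groups]{Can one recover a measured equivalence relation from the metric space underlying its full group?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cR$ and $\cS$ be aperiodic probability measure preserving equivalence relations, and equip their full groups with the uniform metric. We show that $[\cR]$ and $[\cS]$ are isometric as metric spaces if and only if $\cR$ and $\cS$ are orbit equivalent, and we describe all surjective isometries. This is the case $\eps=0$ of a Hyers--Ulam theorem with an absolute constant $C$: every $\eps$-isometry with $\eps$-dense range between two aperiodic full groups is, up to a translation and an inversion on an invariant set, within $C\eps$ of the map induced by an orbit equivalence between sets of measure at least $1-C\eps$. No amenability is assumed. As consequences, we compute the Gromov--Hausdorff distance between ergodic full groups up to a constant factor, we prove that every $\eps$-isometry of a finite symmetric group is within $C\eps$ of an isometry, and we show that Dye's reconstruction theorem is Ulam stable.
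\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

By a theorem of H.A. Dye, an ergodic probability measure preserving (p.m.p.) equivalence relation $\cR$ can be reconstructed, up to orbit equivalence, from the multiplication of its full group $[\cR]$ (see \cite{Dye59,Dye63}). The full group is also a complete metric space for the \emph{uniform metric}
$$d(f,g)=\mu\{x: f(x)\neq g(x)\},$$
and one may wonder how much of $\cR$ survives when the multiplication is forgotten. The topology retains nothing, since J. Kittrell and T. Tsankov proved that all these groups, on an atomless space, are homeomorphic to $\ell^2$ \cite{KT}. This leaves the question of whether the distance determines $\cR$.\smallskip

There are encouraging precedents. The Mazur--Ulam theorem recovers the linear structure of a real normed space from its distance, and O. Hatori and L. Moln\'ar recovered the Jordan structure of a unital C$^*$-algebra from the distance on its unitary group \cite{HM}. Closer to our setting, H. Farahat showed that the isometries of a finite symmetric group for the Hamming metric are the maps $g\mapsto ag^{\pm1}b$ \cite{Farahat}. An infinite full group, however, contains no transpositions and no pairs of points at minimal distance.\smallskip

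A second and stronger question is S.M. Ulam's stability problem \cite{HU,Ulam}: must a map which almost preserves distances be close to one of the obvious maps, with an error that does not depend on the spaces? For Banach spaces this was settled by J. Gevirtz \cite{Gev}. For permutation groups, the stability results known to us concern maps which almost preserve the \emph{product}. O. Becker and M. Chapman proved that uniformly approximate actions of amenable groups on finite sets are close to actions on slightly larger sets \cite{BC}. From this, B. De Bondt and A. Thom deduced that an almost surjective almost homomorphism between finite symmetric groups is close to a conjugation \cite[\S 3.1]{DT}. In the tracial setting, V. Alekseev and A. Thom have established the Ulam stability of the hyperfinite II$_1$ factor \cite{AT26}. All these results concern amenable objects. We know of no earlier description of the isometries of an infinite full group, nor of a stability theorem for the isometries of $\Sym(n)$ which is uniform in $n$.\smallskip

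In this paper we answer both questions. Let $G$ and $H$ be aperiodic full groups over probability spaces $(X,\mu)$ and $(Y,\nu)$, and let $\Delta:G\to H$ be an $\eps$-isometry with $\eps$-dense range. Our main result (Theorem \ref{t main}) provides sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of measure at least $1-C\eps$, an isomorphism $\vartheta$ between them which conjugates the restriction of $G$ \emph{exactly} onto the restriction of $H$, and an invariant set $E\subseteq X_0$ such that
$$d\big(\Delta(g),\ \Delta(1)\,\vartheta g^E\vartheta^{-1}\big)\leq C\eps$$
for all $g\in G$ supported in $X_0$. Here $g^E$ equals $g$ on $E$ and $g^{-1}$ off $E$, and $C$ is an absolute constant. Neither continuity of $\Delta$ nor separability of the groups is required.\smallskip

Taking $\eps=0$, we find that the following statements are equivalent for aperiodic p.m.p. equivalence relations $\cR$ and $\cS$ (Corollary \ref{c exact}):
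\begin{enumerate}[$(a)$]
\item $\cR$ and $\cS$ are orbit equivalent;
\item $[\cR]$ and $[\cS]$ are isomorphic as metric groups;
\item $[\cR]$ and $[\cS]$ are isometric as metric spaces.
\end{enumerate}
For ergodic relations, the Gromov--Hausdorff distance between $[\cR]$ and $[\cS]$ turns out to be comparable to the least compression needed to make them orbit equivalent (Corollary \ref{c GH}). We also obtain the stable version of Farahat's theorem (Corollary \ref{c Sym}), and continuum many pairwise non-isometric universal sofic groups (Corollary \ref{c sofic}). Finally, Theorem \ref{t Dye} extends the theorem of De Bondt and Thom, in qualitative form, to all ergodic aperiodic full groups.\smallskip

The proofs involve no averaging over the group, which is why amenability plays no role. The distance detects when two elements differ from a third one on almost disjoint sets. This yields an approximate embedding of measure algebras at each point of $G$, and these embeddings are compared by means of involutions and $3$-cycles.

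\subsection{Definitions and background}\label{subsection background}

Let $(X,\mu)$ and $(Y,\nu)$ be arbitrary probability spaces, with measure algebras $\fA$ and $\fB$. We work modulo null sets. Thus a \emph{set} is an element of the measure algebra, the union of a family is its supremum, and an \emph{automorphism} is a Boolean automorphism. The algebra of subsets of $A$ is denoted by $\fA_A$, and $\Aut(X,\mu)$ is the group of automorphisms preserving $\mu$. A general reference is \cite[Chapter 38]{Fremlin}.\smallskip

Two automorphisms $f,g$ \emph{agree on} $A$ if $fB=gB$ for all $B\subseteq A$. We write $D(f,g)$ for the complement of the largest such $A$, and we put $\supp g=D(g,1)$. Then
\begin{equation}\label{eq D}
D(f,g)\sd D(g,h)\subseteq D(f,h)\subseteq D(f,g)\cup D(g,h).
\end{equation}
The uniform metric $d(f,g)=\mu(D(f,g))$ on $\Aut(X,\mu)$ is bi-invariant. The following fact is well known.

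\begin{lemma}\label{l wandering}
Let $u$ be an automorphism and let $W\subseteq\supp u$. Then there exists $A\subseteq W$ such that $uA\cap A=\emptyset$ and $W\subseteq A\cup uA\cup u^{-1}A$.
\end{lemma}

\begin{proof}
Every nonempty subset of $\supp u$ contains a nonempty set which is disjoint from its image. It therefore suffices to take $A\subseteq W$ maximal with $uA\cap A=\emptyset$.
\end{proof}

In particular, $\supp g$ can be partitioned into three sets, each of them disjoint from its image under $g$. If $s$ is an involution (we count the identity as one), then $\supp s=Z\sqcup sZ$ for some $Z$.\smallskip

A subgroup $G$ of $\Aut(X,\mu)$ is \emph{full} if it contains every automorphism which agrees with an element of $G$ on each piece of a countable partition of $X$. Examples are $\Aut(X,\mu)$, the full group $[\cR]$ of a countable p.m.p. equivalence relation, and $\Sym(n)$ acting on $n$ points of equal mass. We set
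$$G_A=\{g\in G:\supp g\subseteq A\}.$$
For $g\in G$, let $g_A\in G_A$ be the first return map of $g$ to $A$, extended by the identity. It agrees with $g$ on $A\cap g^{-1}A$, so
\begin{equation}\label{eq induced}
d(g,g_A)\leq 2\mu(X\setminus A).
\end{equation}
If $gA\cap A=\emptyset$, the \emph{swap} $s(g,A)\in G$ is the involution which equals $g$ on $A$, $g^{-1}$ on $gA$, and the identity elsewhere. If $E$ is $G$-invariant, then $g^E\in G$ equals $g$ on $E$ and $g^{-1}$ on $X\setminus E$. The map $g\mapsto g^E$ is an involutive isometry of $G$.\smallskip

We shall use the quantity
$$\tau(G)=\sup\{\mu(A): G_A=\{1\}\},$$
and call $G$ \emph{aperiodic} if $\tau(G)=0$. The group $[\cR]$ is aperiodic precisely when almost all classes are infinite, while $\tau(\Sym(n))=1/n$. For each set $A$, by gluing a maximal family of swaps with disjoint supports in $A$, we find an involution $t_A\in G$ with
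\begin{equation}\label{eq tA}
\supp t_A\subseteq A,\qquad \mu(A\setminus\supp t_A)\leq\tau(G).
\end{equation}

The group $G$ is \emph{ergodic} if $\emptyset$ and $X$ are its only invariant sets. In this case any two sets of equal measure are mapped onto each other by an element of $G$ \cite{Dye59}. An ergodic full group is either a finite symmetric group or aperiodic.\smallskip

A map $\Delta$ between metric spaces is an \emph{$\eps$-isometry} if
$$|d(\Delta f,\Delta g)-d(f,g)|\leq\eps\quad\hbox{for all } f,g.$$
Its range is \emph{$\eps$-dense} if every point of the target is within $\eps$ of some $\Delta f$.\smallskip

From now on $\eps\geq0$ is fixed, and $O(\eps)$ stands for a quantity bounded in modulus by an absolute multiple of $\eps$. When this symbol occurs in a hypothesis, the constants in the conclusion depend only on those in the hypothesis. A set is \emph{small} if it has measure $O(\eps)$. We write $A\lesssim B$ if $A\setminus B$ is small, and $A\approx B$ if $A\sd B$ is small. For automorphisms, $f\approx g$ \emph{on} $A$ means that $A\cap D(f,g)$ is small, and $f\approx g$ means that $D(f,g)$ is small. Each argument below combines a bounded number of such relations. We often use that $A\lesssim B$ implies $A\approx B$ when the two measures differ by $O(\eps)$.

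\section{Approximate embeddings of measure algebras and supports}

We begin with the maps between measure algebras which an $\eps$-isometry will produce.

\begin{definition}
A map $\theta:\fA\to\fB$ is an \emph{approximate embedding} if $\nu(\theta A)=\mu(A)+O(\eps)$ for every $A$, and $\theta A\cap\theta B$ is small whenever $A\cap B=\emptyset$.
\end{definition}

Let $\theta$ be an approximate embedding, and consider a partition of $X$ into at most four sets. The images of the pieces have small pairwise intersections, so they cover $Y$ up to a small set. If $A$ is a union of pieces, then $\theta A$ has small intersection with the images of the other pieces. Hence $\theta A$ coincides, up to a small set, with the union of the images of the pieces in $A$. It follows that $\theta$ commutes with $\cup$, $\cap$, $\sd$ and complements up to small sets. In particular,
\begin{equation}\label{eq gram}
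\begin{aligned}
\nu(\theta A\cap\theta B)&=\mu(A\cap B)+O(\eps),\\
\nu(\theta A\sd\theta B)&=\mu(A\sd B)+O(\eps).
\end{aligned}
\end{equation}

For finite Boolean algebras, the next lemma is a case of I. Farah's stability theorem \cite{Farah}. In the first step we reprove that case using the Fourier analysis of the Blum--Luby--Rubinfeld test \cite{BCHKS,BLR}.

\begin{lemma}\label{l hom}
Let $\theta:\fA\to\fB$ be an approximate embedding. Then there exist a set $Y'\approx Y$ and a (finitely additive) Boolean homomorphism $\Phi:\fA\to\fB_{Y'}$ such that $\Phi A\approx\theta A$ for all $A\in\fA$.
\end{lemma}

\begin{proof}
Let $P$ be a finite partition of $X$ into nonempty sets. We identify the algebra it generates with the group $(2^P,\sd)$, whose characters are $\chi_S(A)=(-1)^{|S\cap A|}$, $S\subseteq P$. Fix representatives of the finitely many sets $\theta A$, $A\in 2^P$. Put $F_y(A)=-1$ if $y\in\theta A$, and $F_y(A)=1$ otherwise.

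Let $A,B\in 2^P$ be independent and uniformly distributed. Since $\theta(A\sd B)\approx\theta A\sd\theta B$, Parseval's identity gives
$$\begin{aligned}
1-O(\eps)&=\int\mathbb{E}\big[F_y(A)F_y(B)F_y(A\sd B)\big]\,d\nu(y)\\
&=\int\sum_S\widehat{F_y}(S)^3\,d\nu(y)\leq\int\max_S\widehat{F_y}(S)\,d\nu(y).
\end{aligned}$$
Choose $S(y)$, depending only on $F_y$, at which the maximum is attained, and put $L(A)=\{y:\chi_{S(y)}(A)=-1\}$. The inequality says that $\mathbb{E}\,\nu(L(A)\sd\theta A)=O(\eps)$. For a fixed $A$ we have
$$L(A)=L(B)\sd L(A\sd B)\quad\hbox{and}\quad\theta A\approx\theta B\sd\theta(A\sd B).$$
Averaging over $B$, we get $L(A)\approx\theta A$ for every $A\in2^P$.\smallskip

The set $\{y:S(y)=\emptyset\}$ is disjoint from $L(X)\approx Y$, and hence small. Next, assign each element of $P$ independently to $A$, to $B$, or to neither, with probability $1/3$ each. Then $A$ and $B$ are disjoint, so $L(A)\cap L(B)$ is always small. If $|S(y)|=k\geq2$, the probability that $y$ belongs to this intersection is
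$$\tfrac14\big(1-2\cdot3^{-k}+(-3)^{-k}\big)\geq\tfrac29.$$
Thus $S(y)$ is a singleton outside a small set. Replacing $S(y)$ by a fixed singleton on that set turns $L$ into a Boolean homomorphism $\Phi_P:2^P\to\fB$ with
$$\nu(\Phi_PA\sd\theta A)\leq c\eps\qquad(A\in2^P),$$
where $c$ does not depend on $P$.\smallskip

We now pass to the limit. Direct the finite partitions by refinement, and fix an ultrafilter containing all the tails. Let $\lambda(A)$ be the weak limit in $L^2(\nu)$ of the indicators of the sets $\Phi_PA$. Then $\lambda$ is finitely additive, $0\leq\lambda(A)\leq1=\lambda(X)$, and $\|\lambda(A)-1_{\theta A}\|_1\leq c\eps$. In particular,
$$\int\lambda(A)(1-\lambda(A))\,d\nu\leq c\eps\qquad(A\in\fA).$$
Put $m_P=\max_{p\in P}\lambda(p)$. For a uniformly distributed $A\in2^P$,
$$\mathbb{E}\big[\lambda(A)(1-\lambda(A))\big]=\frac14\Big(1-\sum_{p\in P}\lambda(p)^2\Big)\geq\frac{1-m_P}{4}.$$
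The functions $m_P$ decrease under refinement, so their infimum $m$ in $L^\infty(\nu)$ satisfies $\int(1-m)\,d\nu\leq4c\eps$. Therefore $Y'=\{m>1/2\}$ has small complement.

At almost every point of $Y'$, exactly one element $p$ of a given partition has $\lambda(p)>1/2$. Consequently $\Phi A=Y'\cap\{\lambda(A)>1/2\}$ defines a Boolean homomorphism into $\fB_{Y'}$. Markov's inequality gives $\Phi A\approx\theta A$.
\end{proof}

When the range is almost dense, the homomorphism can be replaced by an isomorphism.

\begin{theorem}\label{t algebra}
Let $\theta:\fA\to\fB$ be an approximate embedding such that every $B\in\fB$ satisfies $B\approx\theta A$ for some $A$. Then there exist $X_0\approx X$, $Y_0\approx Y$ and a Boolean isomorphism $\vartheta:\fA_{X_0}\to\fB_{Y_0}$ such that $\vartheta(A\cap X_0)\approx\theta A$ for all $A\in\fA$.
\end{theorem}

\begin{proof}
Choose $\theta':\fB\to\fA$ with $\theta\theta'B\approx B$. By \eqref{eq gram}, $\theta'$ is an approximate embedding and $\theta'\theta A\approx A$. Let $\Phi$ and $\Psi$ be the homomorphisms which Lemma \ref{l hom} associates with $\theta$ and $\theta'$. Then $\alpha=\Psi\Phi$ preserves finite unions, intersections and disjointness, and $\alpha A\approx A$ for all $A$.

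For a finite partition $P$, put $X_P=\bigcup_{p\in P}(p\cap\alpha p)$. A point outside $X_P$ belongs to $A\sd\alpha A$ for exactly half of the sets $A\in 2^P$. Hence $X\setminus X_P$ is small, uniformly in $P$. The sets $X_P$ decrease under refinement, so their intersection $X_1$ also has small complement. Using the partition generated by $A$, we see that
$$\Psi\Phi A\cap X_1=A\cap X_1\qquad(A\in\fA).$$
In the same way we find $Y_1\approx Y$ with $\Phi\Psi B\cap Y_1=B\cap Y_1$ for all $B\in\fB$.

Set $X_0=X_1\cap\Psi Y_1$ and $Y_0=Y_1\cap\Phi X_1$; both have small complements. The maps
$$\vartheta A=\Phi A\cap Y_1\quad(A\subseteq X_0),\qquad\vartheta'B=\Psi B\cap X_1\quad(B\subseteq Y_0)$$
are order preserving, and take values in $\fB_{Y_0}$ and $\fA_{X_0}$, respectively. Moreover,
$$\vartheta'\vartheta A=\Psi\Phi A\cap\Psi Y_1\cap X_1=A\cap X_0=A,$$
and symmetrically $\vartheta\vartheta'B=B$. So $\vartheta$ is a Boolean isomorphism, and $\vartheta(A\cap X_0)\approx\Phi A\approx\theta A$.
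\end{proof}

\begin{remark}\label{r finite}
The hypothesis on the range is automatic when $X$ and $Y$ both consist of $n$ points of equal mass. Indeed, in this case $\Phi A=\pi^{-1}(A)$ for a map $\pi:Y'\to X$. The set $X\setminus\pi(Y')$ is small, because $\Phi$ sends it to $\emptyset$. Let $Y''$ contain one preimage of each point of $\pi(Y')$. Then $Y''\approx Y$, and every $B$ satisfies $B\approx\Phi(\pi(B\cap Y''))$.
\end{remark}

We turn to full groups. In the next two lemmas $G$ and $H$ are full groups over $(X,\mu)$ and $(Y,\nu)$, with $\tau(G)=O(\eps)$, and $\Delta:G\to H$ is an $O(\eps)$-isometry. With the involutions $t_A$ of \eqref{eq tA}, we define for each $g\in G$ the map
$$\theta_g:\fA\to\fB,\qquad\theta_g(A)=D\big(\Delta(gt_A),\Delta g\big).$$

\begin{lemma}\label{l support}
Each $\theta_g$ is an approximate embedding, and
$$D(\Delta f,\Delta g)\approx\theta_g(D(f,g))\qquad(f,g\in G).$$
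\end{lemma}

\begin{proof}
It follows from \eqref{eq D} that, for $I=D(f,g)\cap D(h,g)$,
$$\mu(I)\leq d(f,g)+d(h,g)-d(f,h)\leq2\mu(I).$$
The same inequalities hold in $H$. Hence, if $I$ is small, so is $D(\Delta f,\Delta g)\cap D(\Delta h,\Delta g)$. Since $D(gt_A,g)\approx A$, the map $\theta_g$ is an approximate embedding.

Now let $A=D(f,g)$. The sets $D(\Delta f,\Delta g)$ and $\theta_g(A)$ both have measure $\mu(A)+O(\eps)$. Both have small intersection with $\theta_g(X\setminus A)$, whose measure is $1-\mu(A)+O(\eps)$. So both coincide with its complement up to a small set.
\end{proof}

\begin{lemma}\label{l compatible}
Suppose that $f,g\in G$ agree on $A$. Then $\theta_f(A)\approx\theta_g(A)$, and $\Delta f\approx\Delta g$ on this set.
\end{lemma}

\begin{proof}
Put $B=D(f,g)$ and $B'=D(\Delta f,\Delta g)$. By Lemma \ref{l support}, $B'\approx\theta_g(B)$ and $B'\approx\theta_f(B)$. Since $A\cap B=\emptyset$, the set $B'$ has small intersection with both $\theta_g(A)$ and $\theta_f(A)$. This proves the last assertion.

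Let $h=gt_A$. By \eqref{eq D} we have $D(h,f)\approx A\cup B$, so
$$D(\Delta h,\Delta f)\approx\theta_f(A\cup B)\approx\theta_f(A)\cup B'.$$
On the other hand, $D(\Delta h,\Delta g)=\theta_g(A)$, and \eqref{eq D} in $H$ gives
$$D(\Delta h,\Delta f)\approx\theta_g(A)\cup B'.$$
Removing $B'$ from these two relations, we get $\theta_f(A)\approx\theta_g(A)$.
\end{proof}

The following result is the core of the paper. It treats maps which almost preserve supports.

\begin{theorem}\label{t core}
Let $\mu$ and $\nu$ be probability measures on $X$ with the same measure algebra, such that $\nu(A)=\mu(A)+O(\eps)$ for all $A$. Let $G\leq\Aut(X,\mu)$ and $H\leq\Aut(X,\nu)$ be full groups, with $\tau(G)=O(\eps)$. Suppose that $\Delta:G\to H$ is an $O(\eps)$-isometry satisfying $\Delta1=1$ and $\supp\Delta g\approx\supp g$ for all $g\in G$. Then there exists a $G$-invariant set $E$ such that $\Delta g\approx g^E$ for all $g\in G$.
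\end{theorem}

\begin{proof}
The two measures have the same small sets, and the elements of $G$ and of $H$ send small sets to small sets.\smallskip

\emph{Step 1: $\Delta s\approx s$ for every involution $s\in G$.} Put $u=\Delta s$, and let $K$ be an $s$-invariant set. Then
$$D(u,\Delta(s_K))\supseteq\supp u\setminus\supp\Delta(s_K)\approx\supp s\setminus K.$$
The set on the left has measure $d(s,s_K)+O(\eps)=\mu(\supp s\setminus K)+O(\eps)$. Thus $u\approx\Delta(s_K)$ on $K$. Since $\supp\Delta(s_K)\lesssim K$, we deduce that $uK\approx K$.

Let $W=\supp u\cap D(u,s)=\supp u\cap\supp(su)$. Apply Lemma \ref{l wandering} to $u$ and $W$ to obtain a set $A'$, and then to $su$ and $A'$ to obtain a set $A$. The set $uA$ is disjoint from the $s$-invariant set $K=A\cup sA$. Hence $uA\subseteq uK\setminus K$ is small. It follows successively that $A$, $A'$ and $W$ are small. Finally, $D(u,s)\subseteq W\cup(\supp s\setminus\supp u)$ is small.\smallskip

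\emph{Step 2: signs.} By a \emph{pair} we mean $(g,A)$ with $g\in G$ and $gA\cap A=\emptyset$. For a pair $(g,A)$, put
$$A^+=A\cap\theta_g(A),\qquad A^-=A\setminus A^+.$$
We claim that
\begin{equation}\label{eq sign}
\theta_g(B)\approx(B\cap A^+)\cup g(B\cap A^-)\qquad(B\subseteq A).
\end{equation}
Let $B\subseteq A$ and $s=s(g,B)$. Lemmas \ref{l support} and \ref{l compatible} give
\begin{equation}\label{eq two places}
\theta_g(B)\approx\theta_s(B)\lesssim\theta_s(\supp s)\approx D(\Delta1,\Delta s)\approx B\cup gB.
\end{equation}
Now $\theta_g(A^-)\lesssim\theta_g(A)$, and the latter set is disjoint from $A^-$. So $\theta_g(A^-)\lesssim gA^-$, and by comparing measures $\theta_g(A^-)\approx gA^-$. Next,
$$A^+\subseteq\theta_g(A)\approx\theta_g(A^+)\cup gA^-,$$
so $A^+\lesssim\theta_g(A^+)$, and hence $\theta_g(A^+)\approx A^+$. For $B\subseteq A^+$ we obtain $\theta_g(B)\lesssim(B\cup gB)\cap A^+=B$. For $B\subseteq A^-$ we obtain $\theta_g(B)\lesssim(B\cup gB)\cap gA^-=gB$. Comparing measures once more, we get \eqref{eq sign}.\smallskip

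We call a pair $(g,B)$ \emph{positive} if $\theta_g(B)\approx B$, and \emph{negative} if $\theta_g(B)\approx gB$. By \eqref{eq two places}, each of these properties passes to subsets of $B$. A pair which has both signs has $B$ small. By Lemma \ref{l compatible}, the sign is unchanged when $g$ is replaced by an element which agrees with it on $B$. We shall also need the following rule:
\begin{equation}\label{eq cycle}
\hbox{if $g^2=1$ or $g^3=1$, and $(g,B)$ has a sign, then $(g,gB)$ has the same sign.}
\end{equation}
Suppose first that $(g,B)$ is negative, and let $Q=(gB)^+$. Then $\theta_g(Q)\approx Q\subseteq gB\approx\theta_g(B)$. But $Q\cap B=\emptyset$, so $\theta_g(Q)\cap\theta_g(B)$ is small. Thus $Q$ is small, and $(g,gB)$ is negative by \eqref{eq sign}.

Suppose next that $(g,B)$ is positive, and let $N=(gB)^-$. Applying the previous case once or twice, we see that $(g,g^{-1}N)$ is negative. It is also positive, because $g^{-1}N\subseteq B$. Thus $N$ is small, and $(g,gB)$ is positive.\smallskip

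\emph{Step 3: the sign depends only on the set.} Let $r=t_X$, and write $\supp r=Z\sqcup rZ$. Let $Z=Z^+\sqcup Z^-$ be the decomposition associated with the pair $(r,Z)$, and put $E_0=Z^+\cup r(Z^+)$. By \eqref{eq cycle}, the pairs $(r,Z^+)$ and $(r,r(Z^+))$ are positive, while $(r,Z^-)$ and $(r,r(Z^-))$ are negative. We claim that
\begin{equation}\label{eq global}
A^+\approx A\cap E_0\quad\hbox{for every pair }(g,A).
\end{equation}

Since $\supp r\approx X$, it is enough to show that each of the four sets
$$A^+\cap Z^-,\qquad A^+\cap r(Z^-),\qquad A^-\cap Z^+,\qquad A^-\cap r(Z^+)$$
is small. Let $W$ be one of them. Then $(g,W)$ and $(r,W)$ are pairs of opposite signs. The elements $g$ and $r$ agree on $W\setminus D(g,r)$, so this set has both signs and is small.

Lemma \ref{l wandering}, applied to $rg$, gives a set $B\subseteq W\cap D(g,r)$ with
$$gB\cap rB=\emptyset,\qquad\mu(B)\geq\tfrac13\mu(W\cap D(g,r)).$$
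The sets $rB$, $B$ and $gB$ are pairwise disjoint. Let $c\in G$ be equal to $r$ on $rB$, to $g$ on $B$, to $rg^{-1}$ on $gB$, and to the identity elsewhere. Then $c^3=1$ and $c^2B=rB$. By Lemma \ref{l compatible} and \eqref{eq cycle}, the sign passes along the chain
$$(g,B),\quad(c,B),\quad(c,rB),\quad(r,rB),\quad(r,B).$$
So $(r,B)$ has both signs. Therefore $B$ is small, and so is $W$. This proves \eqref{eq global}.\smallskip

\emph{Step 4: the invariant set.} Consider a maximal family of swaps in $G$ with disjoint supports, each exchanging a subset of $E_0$ with a subset of $X\setminus E_0$. Gluing them, we get an involution $s$ with
$$\supp s=A\sqcup sA,\qquad A\subseteq E_0,\qquad sA\cap E_0=\emptyset.$$
By \eqref{eq sign} and \eqref{eq global}, the pair $(s,A)$ is positive and $(s,sA)$ is negative. Hence $A$ is small, by \eqref{eq cycle}. By maximality, no element of $G$ maps a nonempty subset of $E_0\setminus A$ into $X\setminus(E_0\cup sA)$. The invariant set $E=\bigcup_{g\in G}g(E_0\setminus A)$ thus lies between $E_0\setminus A$ and $E_0\cup sA$. So $E\approx E_0$.\smallskip

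\emph{Step 5: conclusion.} Let $g\in G$, and write $\supp g=A_1\sqcup A_2\sqcup A_3$ with $gA_i\cap A_i=\emptyset$. Put $s_i=s(g,A_i)$. By \eqref{eq sign} and \eqref{eq global},
$$\theta_g(A_i)\approx V_i:=(A_i\cap E)\cup g(A_i\setminus E).$$
Lemma \ref{l compatible} and Step 1 show that $\Delta g\approx\Delta s_i\approx s_i$ on $V_i$. Since $E$ is invariant, $s_i$ agrees with $g^E$ on $V_i$, and $V_1\cup V_2\cup V_3=\supp g$. Outside $\supp g$ we have $\Delta g\approx1=g^E$. Hence $\Delta g\approx g^E$.
\end{proof}

\section{Approximate isometries between full groups}

Our first task in this section is to reduce a general $\eps$-isometry to the situation of Theorem \ref{t core}. An automorphism of $\fB_{Y_0}$ will be regarded as an automorphism of $\fB$ by extending it by the identity.

\begin{proposition}\label{p reduction}
Let $G$ and $H$ be full groups over $(X,\mu)$ and $(Y,\nu)$, with $\tau(G)\leq\eps$. Let $\Delta:G\to H$ be an $\eps$-isometry with $\Delta1=1$, and suppose that $\theta_1$ satisfies the hypothesis of Theorem \ref{t algebra}. Then there exist $X_0\approx X$, $Y_0\approx Y$, a Boolean isomorphism $\vartheta:\fA_{X_0}\to\fB_{Y_0}$ and a $G_{X_0}$-invariant set $E\subseteq X_0$ such that
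$$\nu(\vartheta A)=\mu(A)+O(\eps)\quad(A\subseteq X_0),\qquad\Delta g\approx\vartheta g^E\vartheta^{-1}\quad(g\in G_{X_0}).$$
\end{proposition}

\begin{proof}
Let $X_0$, $Y_0$ and $\vartheta$ be given by Theorem \ref{t algebra} for $\theta_1$. The first relation holds because $\vartheta A\approx\theta_1(A)$. We may assume that $X_0$ and $Y_0$ have measure at least $1/2$. Otherwise $\eps$ is bounded below by an absolute constant, and there is nothing to prove.

Normalize the measures $\mu$ and $\nu\circ\vartheta$ on $X_0$. They still differ by $O(\eps)$ on every set. The groups $G'=G_{X_0}$ and $H'=\vartheta^{-1}H_{Y_0}\vartheta$ are full groups for these two measures, and $\tau(G')\leq2\eps$. Define
$$\Delta':G'\to H',\qquad\Delta'g=\vartheta^{-1}(\Delta g)_{Y_0}\vartheta.$$
By \eqref{eq induced}, $\Delta'$ is an $O(\eps)$-isometry, and clearly $\Delta'1=1$. Lemma \ref{l support} gives
$$\supp\Delta g\approx\theta_1(\supp g)\approx\vartheta(\supp g)\qquad(g\in G'),$$
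so $\supp\Delta'g\approx\supp g$. The conclusion now follows from Theorem \ref{t core} and \eqref{eq induced}.
\end{proof}

At this point $\vartheta$ conjugates the groups only approximately. An exhaustion argument removes the error.

\begin{lemma}\label{l exact}
Let $G$ and $H$ be full groups acting on the same measure algebra, and preserving measures $\mu$ and $\nu$, respectively. Suppose that for every involution $s\in G$ there is $h\in H$ with $\mu(D(s,h))\leq\delta$. Then $G_{X_1}\subseteq H$ for some set $X_1$ with $\mu(X\setminus X_1)\leq\delta$.
\end{lemma}

\begin{proof}
Call an involution of $G$ \emph{foreign} if it does not agree with any element of $H$ on any nonempty subset of its support. Glue a maximal family of nontrivial foreign involutions with disjoint supports. The resulting involution $s$ is foreign, so $\supp s\subseteq D(s,h)$ for every $h\in H$. Hence $X_1=X\setminus\supp s$ has complement of measure at most $\delta$.

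Suppose that some $g\in G_{X_1}$ is not in $H$. Since $H$ is full, there is a nonempty set $A$ such that $g$ does not agree with any element of $H$ on any nonempty subset of $A$. Necessarily $A\subseteq\supp g$, and after shrinking $A$ we may assume that $gA\cap A=\emptyset$. The swap $s(g,A)$ is foreign, for if $g^{-1}$ agreed with $h\in H$ on a set $B\subseteq gA$, then $g$ would agree with $h^{-1}$ on $g^{-1}B\subseteq A$. Its support lies in $X_1$, which contradicts maximality.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t main}
There is an absolute constant $C$ with the following property. Let $G$ and $H$ be full groups over probability spaces $(X,\mu)$ and $(Y,\nu)$, and let $\eps\geq\max\{\tau(G),\tau(H)\}$. Let $\Delta:G\to H$ be an $\eps$-isometry with $\eps$-dense range. Then there exist sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of measure at least $1-C\eps$, a Boolean isomorphism $\vartheta:\fA_{X_0}\to\fB_{Y_0}$, and a $G_{X_0}$-invariant set $E\subseteq X_0$ such that:
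\begin{enumerate}[$(1)$]
\item $|\nu(\vartheta A)-\mu(A)|\leq C\eps$ for all $A\subseteq X_0$;
\item $\vartheta G_{X_0}\vartheta^{-1}=H_{Y_0}$;
\item $d\big(\Delta(g),\Delta(1)\,\vartheta g^E\vartheta^{-1}\big)\leq C\eps$ for all $g\in G_{X_0}$.
\end{enumerate}
If $G$ is ergodic, then $E$ is $\emptyset$ or $X_0$, and $\nu\circ\vartheta$ is a constant multiple of $\mu$ on $X_0$.
\end{theorem}

\begin{proof}
Replacing $\Delta$ by $\Delta(1)^{-1}\Delta$, we may assume that $\Delta1=1$. Given $B\in\fB$, choose by \eqref{eq tA} an involution $t\in H$ with $\supp t\approx B$, and then $f\in G$ with $\Delta f\approx t$. Lemma \ref{l support} gives $\theta_1(\supp f)\approx B$. So Proposition \ref{p reduction} applies, and provides $X_0$, $Y_0$, $\vartheta$ and $E$ satisfying $(1)$ and the estimate in $(3)$.

We keep the notation $G'$, $H'$ and $\Delta'$ from the proof of that proposition. Every $g\in G'$ satisfies $g\approx\Delta'(g^E)\in H'$. By \eqref{eq induced}, the range of $\Delta'$ is $O(\eps)$-dense. Thus every $h\in H'$ satisfies $h\approx\Delta'g\approx g^E\in G'$ for some $g\in G'$.

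Apply Lemma \ref{l exact} in both directions, and intersect the two resulting sets. We obtain $X_2\subseteq X_0$ with $X_2\approx X$ and $G'_{X_2}=H'_{X_2}$. Replacing $X_0$, $Y_0$ and $E$ by $X_2$, $\vartheta X_2$ and $E\cap X_2$, we get $(1)$, $(2)$ and $(3)$.

If $G$ is ergodic, then $G_{X_0}$ is ergodic on $X_0$, so $E$ is trivial. By $(2)$, the density of $\nu\circ\vartheta$ with respect to $\mu$ is $G_{X_0}$-invariant, and hence constant.
\end{proof}

\begin{remark}
By \eqref{eq induced}, statement $(3)$ determines $\Delta$ on the whole of $G$ up to $O(\eps)$. Conversely, for any data of this kind satisfying $(1)$ and $(2)$, the map $g\mapsto\vartheta(g_{X_0})^E\vartheta^{-1}$ is an $O(\eps)$-isometry with $O(\eps)$-dense range. The theorem therefore characterizes these maps. The hypothesis on the range cannot be dropped, as the isometric embedding $g\mapsto g\oplus g^{-1}$ of $\Sym(n)$ into $\Sym(2n)$ shows. For non-ergodic groups with many short orbits $\tau(G)$ is large, and we make no claim about errors below that threshold.
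\end{remark}

For aperiodic groups we may take $\eps=0$. Recall that two countable p.m.p. equivalence relations on standard probability spaces are orbit equivalent if and only if a measure preserving isomorphism conjugates their full groups.

\begin{corollary}\label{c exact}
Let $G$ and $H$ be aperiodic full groups. The surjective isometries from $G$ onto $H$ are exactly the maps
$$g\mapsto a\,\vartheta g^E\vartheta^{-1},$$
where $a\in H$, the set $E$ is $G$-invariant, and $\vartheta:\fA\to\fB$ is a measure preserving isomorphism with $\vartheta G\vartheta^{-1}=H$. In particular, the following statements are equivalent for aperiodic countable p.m.p. equivalence relations $\cR$ and $\cS$:
\begin{enumerate}[$(a)$]
\item $\cR$ and $\cS$ are orbit equivalent;
\item $[\cR]$ and $[\cS]$ are isomorphic as metric groups;
\item $[\cR]$ and $[\cS]$ are isometric as metric spaces. \hfill$\Box$
\end{enumerate}
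\end{corollary}

For instance, the surjective isometries of $\Aut([0,1],\hbox{Leb})$ are the maps $g\mapsto ag^{\pm1}b$.\smallskip

Let $\cR$ be an ergodic aperiodic countable p.m.p. equivalence relation. For $t>0$, let $\cR^t$ denote its amplification; when $t\leq1$, this is the restriction of $\cR$ to a set of measure $t$, with the normalized measure. Writing $\cong$ for orbit equivalence, we put
$$\rho(\cR,\cS)=\inf\{1-t:\ 0<t\leq1,\ \cR^t\cong\cS\hbox{ or }\cS^t\cong\cR\},$$
with $\rho(\cR,\cS)=1$ if there is no such $t$.

\begin{corollary}\label{c GH}
For all ergodic aperiodic countable p.m.p. equivalence relations $\cR$ and $\cS$, the Gromov--Hausdorff distance between their full groups satisfies
$$\frac{1}{2C}\,\rho(\cR,\cS)\leq d_{GH}([\cR],[\cS])\leq3\rho(\cR,\cS).$$
\end{corollary}

\begin{proof}
Suppose that $\cR^t\cong\cS$, and let $\mu(A)=t$. By \eqref{eq induced}, $[\cR]_A$ is $2(1-t)$-dense in $[\cR]$. It is isometric to $[\cS]$ with the metric multiplied by $t$. Since both full groups have diameter at most $1$, the upper bound follows.

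Suppose now that $d_{GH}([\cR],[\cS])<\eta$. Then there is a $2\eta$-isometry with $2\eta$-dense range from $[\cR]$ to $[\cS]$ \cite[Corollary 7.3.28]{BBI}. If $2C\eta\geq1$, then trivially $\rho(\cR,\cS)\leq2C\eta$. Otherwise Theorem \ref{t main} gives $\cR^a\cong\cS^b$ with $a,b\in[1-2C\eta,1]$. If, say, $a\leq b$, then $\cR^{a/b}\cong\cS$ and $1-a/b\leq2C\eta$.
\end{proof}

\begin{remark}
Let $\cR$ and $\cS$ come from free ergodic p.m.p. actions of the free groups of ranks $m$ and $n$, where $2\leq m<n<\infty$. By D. Gaboriau's results \cite{Gab}, their costs are $m$ and $n$, and $\operatorname{cost}(\cR^t)-1=(\operatorname{cost}(\cR)-1)/t$. Hence
$$d_{GH}([\cR],[\cS])\geq\frac{n-m}{2C(n-1)}.$$

In the opposite direction, S. Popa and S. Vaes \cite{PV} constructed relations $\cR$ such that $\cR^t\cong\cR$ exactly when $t$ is rational. For irrational $t$, the spaces $[\cR]$ and $[\cR^t]$ are then at Gromov--Hausdorff distance zero, and they are not isometric. So the passage to subsets in Theorem \ref{t main} cannot be avoided.
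\end{remark}

For a finite symmetric group we need neither a lower bound on $\eps$ nor a hypothesis on the range.

\begin{corollary}\label{c Sym}
There is an absolute constant $C'$ such that, for all $n\geq1$ and $\eps\geq0$, every $\eps$-isometry $\Delta:\Sym(n)\to\Sym(n)$ for the normalized Hamming metric is uniformly within $C'\eps$ of a map $g\mapsto agb$ or $g\mapsto ag^{-1}b$.
\end{corollary}

\begin{proof}
All distances are multiples of $1/n$. If $\eps<1/n$, then $\Delta$ is an isometry, necessarily bijective, and Farahat's theorem \cite{Farahat} applies.

Let $\eps\geq1/n=\tau(\Sym(n))$. We may assume that $\Delta1=1$. By Remark \ref{r finite}, Proposition \ref{p reduction} applies. Here $\vartheta$ is a bijection between two subsets with small complements, and we extend it to a permutation $a$. The set $E$ is $\emptyset$ or $X_0$. Thus, with a fixed choice of sign, $\Delta g\approx ag^{\pm1}a^{-1}$ for all $g$ supported in $X_0$. By \eqref{eq induced}, the same holds for all $g$.
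\end{proof}

The last two applications use the fact that we allow non-separable measure algebras.

\begin{remark}\label{r ultra}
Let $(G_k)$ be ergodic full groups with $\tau(G_k)\to0$ along a free ultrafilter $\cU$. Their metric ultraproduct $G_\cU$ acts on the metric ultraproduct of the measure algebras. By Lemma \ref{l wandering}, the support of $[(g_k)]$ is $[(\supp g_k)]$. So the action is faithful, and the metric of $G_\cU$ is the uniform metric.

Sets of equal measure are mapped onto each other by elements of $G_\cU$, and every set is the support of an involution. A partial map with finitely many pieces in $G_\cU$ can be lifted coordinatewise, after discarding sets whose measures tend to $0$, and then completed to an element of $G_\cU$ by ergodicity. Countable gluing follows because $G_\cU$ is complete. Thus $G_\cU$ is an ergodic aperiodic full group.
\end{remark}

The metric ultraproducts of the groups $\Sym(n)$ are known as \emph{universal sofic groups}. Alekseev and Thom proved that at least $2^{\aleph_0}$ of them are pairwise non-isomorphic \cite{AT24}. Together with Corollary \ref{c exact} and Remark \ref{r ultra}, this gives the following.

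\begin{corollary}\label{c sofic}
Every surjective isometry between universal sofic groups is a translate of an isomorphism or of an anti-isomorphism. There are at least $2^{\aleph_0}$ pairwise non-isometric universal sofic groups. \hfill$\Box$
\end{corollary}

We finish with maps which are only assumed to be almost multiplicative. A map $\varphi:G\to H$ is an \emph{$\eps$-homomorphism} if $d(\varphi(fg),\varphi(f)\varphi(g))\leq\eps$ for all $f,g\in G$. We shall use two known results. First, every element of a full group is a product of three involutions of that group \cite[382M]{Fremlin}. Second, every abstract isomorphism between aperiodic full groups is the conjugation by a Boolean isomorphism; this is Dye's theorem, in the form given in \cite[384D]{Fremlin}.

\begin{theorem}\label{t Dye}
For every $\delta>0$ there exists $\eps>0$ with the following property. Let $G$ and $H$ be ergodic aperiodic full groups, and let $\varphi:G\to H$ be an $\eps$-homomorphism with $\eps$-dense range. Then there exist sets $X_0$ and $Y_0$ of measure at least $1-\delta$, and a Boolean isomorphism $\vartheta:\fA_{X_0}\to\fB_{Y_0}$, such that $\vartheta G_{X_0}\vartheta^{-1}=H_{Y_0}$ and
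$$d(\varphi(g),\vartheta g\vartheta^{-1})\leq\delta\qquad(g\in G_{X_0}).$$
\end{theorem}

\begin{proof}
We first recall a standard generation property of an ergodic aperiodic full group $G$. Let $d(g,1)\geq t>0$. By Lemma \ref{l wandering}, there is a set $A$ with $gA\cap A=\emptyset$ and $\mu(A)\geq t/3$. For $B\subseteq A$, the commutator $gt_Bg^{-1}t_B$ is an involution with support $B\cup gB$. By ergodicity, involutions whose supports have equal measure are conjugate in $G$. Every involution is a product of $\lceil3/(2t)\rceil$ involutions with supports of measure at most $2t/3$. Hence every element of $G$ is a product of exactly $3\lceil3/(2t)\rceil$ conjugates of commutators of the form $gsg^{-1}s^{-1}$. In particular, $G$ is simple.\smallskip

We claim that, given $\eta>0$, the map $\varphi$ is an $\eta$-isometry as soon as $\eps$ is small enough. Otherwise there are $\eps_k$-homomorphisms $\varphi_k:G_k\to H_k$ with $\eps_k$-dense ranges and $\eps_k\to0$, none of which is an $\eta$-isometry. Fix a free ultrafilter $\cU$. These maps induce a surjective homomorphism $\Phi:\prod_kG_k\to H_\cU$. Let $K$ be its kernel, and let $N$ be the kernel of the quotient map $\prod_kG_k\to G_\cU$.

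Suppose that $(g_k)\in K\setminus N$. Then $d(g_k,1)\geq t$ for some $t>0$ and all $k$ in a set $J\in\cU$. By the generation property, every sequence agrees on $J$ with an element of $K$. Sequences which are trivial on $J$ also belong to $K$. So $\Phi$ is trivial, which is impossible. Thus $K\subseteq N$.

It follows that $\Phi(N)$ is a proper normal subgroup of $H_\cU$. This group is simple by Remark \ref{r ultra}, so $K=N$, and $\Phi$ induces an isomorphism of $G_\cU$ onto $H_\cU$. By Dye's theorem it is the conjugation by a Boolean isomorphism, which preserves the measure by ergodicity. It is therefore an isometry. This contradicts the choice of the maps $\varphi_k$, and proves the claim.\smallskip

Take $\eps\leq\eta$ as in the claim, and apply Theorem \ref{t main} with $\eta$ in place of $\eps$. Since $d(\varphi(1),1)\leq\eps$, we obtain
$$d(\varphi(g),\vartheta g^{\pm1}\vartheta^{-1})\leq(C+1)\eta\qquad(g\in G_{X_0}),$$
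with a fixed sign. If the sign were negative, the almost multiplicativity of $\varphi$ would give $d(fg,gf)=O(\eta)$ for all $f,g\in G_{X_0}$. However, $X_0$ splits into three sets of equal measure which are permuted by a copy of $\Sym(3)$ inside $G_{X_0}$, and two distinct transpositions $f,g$ of this copy satisfy $D(fg,gf)=X_0$. So the sign is positive when $\eta$ is small. Choosing also $\eta\leq\delta/(C+1)$ completes the proof.
\end{proof}

\end{document}
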